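\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\se}{\sigma_{\mathrm e}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\subjclass[2020]{Primary 42C15; Secondary 47B15, 30E05}
\title{Normalized Orbit Frames: Eigenvalues and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which normal operators have a normalized orbit frame.
After scaling to norm one, they are the diagonal operators whose eigenvalues
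are simple, approach the unit circle from inside, fail the Blaschke condition,
and satisfy a Carleson type condition on annuli. When the moduli of the
eigenvalues and the essential spectrum $E$ are both prescribed, the frame
operator can be brought within $C/|E|$ of $QI$, for every positive integer $Q$.
This is optimal up to the absolute constant $C$.
\end{abstract}
\keywords{normalized orbit frames, normal operators, dynamical sampling,
Carleson condition, Hilbert's inequality}
\maketitle

\section{Introduction}\label{sec:1}

Some normal operators have a normalized orbit that is a frame. In the known
examples, the eigenvalues are placed to suit the proof. Here we start from an
arbitrary normal operator and decide whether it has such an orbit. We also find
how close to tight these frames can be made.

The setting is dynamical sampling \cite{ACMT17,ACKM26}, where a vector is to be
recovered from its inner products with the iterates $T^ng$. We are concerned with
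\[
x_n=\frac{T^ng}{\|T^ng\|},\quad n\geq0.
\]
This sequence is a frame with bounds $0<A\leq B$ if its frame operator
$Sy=\sum_n\langle x_n,y\rangle x_n$ satisfies $AI\leq S\leq BI$. It is never a
frame when $T$ is self-adjoint \cite{ACCMP17}. Krishtal and Pfander \cite{KP26}
found the first normal operator for which it is.

Scale $T$ to have norm one. The frame property then forces $Te_j=\lambda_je_j$
in some orthonormal basis, with distinct $\lambda_j$ in the unit disk $\DD$ and
$|\lambda_j|\to1$ \cite{Yu25,Tia26a}. Tian described two features of these
eigenvalues, one at a time. A closed subset $E$ of the unit circle $\TT$ can be
the essential spectrum $\se(T)$ exactly when its normalized length $|E|$ is
positive \cite{Tia26a}. A sequence $r_j\to1$ in $(0,1)$ can be the sequence of
moduli exactly when
\begin{equation}\label{eq:div}
\sum_{j\geq1}(1-r_j^2)=\infty
\end{equation}
\cite[Theorem 4.3]{Tia26b}. In the second case he obtained frame bounds
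$Q(1\pm\varepsilon)$, with $Q$ of order $\varepsilon^{-2}$
\cite[Remark 4.2]{Tia26b}. Equivalently, $\|S-QI\|=O(\sqrt Q)$.

Our first result removes the dependence of this error on $Q$. Given radii
satisfying \eqref{eq:div}, a closed set $E$ with $|E|>0$, and a positive integer
$Q$, we choose the arguments of the eigenvalues and the vector $g$ so that
\[
\se(T)=E,\qquad\|S-QI\|\leq\frac{C}{|E|},
\]
where $C$ is absolute. For radii with $j(1-r_j)\to0$, every normalized orbit
frame has $B-A\geq1/|\se(T)|$. Thus the optimal order of $Q$ is
$1/(\varepsilon|E|)$.

That result still leaves the arguments at our disposal. The question raised in
\cite{Tia26b} is which operators have a normalized orbit frame, and to answer it
we must take the arguments as given. For an annulus
$\Omega=\{\varrho<|z|<\varrho'\}$, $0<\varrho<\varrho'<1$, write
$d_\Omega(z)=\dist(z,\mathbb C\setminus\Omega)$. Call $\Omega$ \emph{light} if
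\[
\sum_{j\geq1}d_\Omega(\lambda_j)\leq1.
\]
Consider the following condition: there is $C_0$ such that, for every light
annulus $\Omega$, every $\lambda_j\in\Omega$ and every $\tau>0$,
\begin{equation}\tag{L}\label{eq:L}
\sum_{i:\,0<|\lambda_i-\lambda_j|\leq\tau}d_\Omega(\lambda_i)\leq C_0\tau.
\end{equation}
We prove that a diagonal operator as above has a normalized orbit frame if and
only if \eqref{eq:div} and \eqref{eq:L} hold. No regularity of the radii is
assumed.

The main obstacle is that the moments $\|T^ng\|^2$ depend on the unknown $g$, and
need not have any doubling property. What they do have is logarithmic convexity.
In Section~\ref{sec:2} we show that the corresponding Legendre transform is a
weighted counting function of the radii, up to a bounded error. We then cut
convex functions into pieces on which they are almost affine. On each piece the
problem becomes one about the Hardy space. Section~\ref{sec:3} treats the frame
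bounds and ends with Theorem~\ref{thm:bounds}. Sections
\ref{sec:4}--\ref{sec:5} treat the classification, which is
Theorem~\ref{thm:class}.

\subsection*{Related literature}

The closest works are \cite{Tia26a,Tia26b}. We quote one result from each: the
reduction to diagonal operators, and the existence of a vector $g$ for which $S$
has constant diagonal. The plan of fixing the diagonal first and the angles
afterwards is also Tian's. He chooses the angles by selection theorems that come
from the solution of the Kadison--Singer problem \cite{MSS15}. We use instead a
weighted Hilbert inequality, of the kind proved by Montgomery and Vaughan
\cite{MV74} and extended to complex frequencies by Montgomery and Vaaler
\cite{MV99}.

Without normalization, orbit frames of normal operators correspond to
interpolating sequences for the Hardy space \cite{ACMT17,ACCMP17}. These were
described by Carleson \cite{Car58} and by Shapiro and Shields \cite{SS61}.
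Condition \eqref{eq:L} is a form of Carleson's condition, imposed uniformly on
light annuli.

With normalization, one meets interpolation in a radially weighted Bergman space
\cite{Tia26a}. Density theorems are known for standard weights \cite{Sei93}, for
small weights \cite{Sei13}, and for regular large weights \cite{BDK07}. They
concern a fixed space. Here the weight is unknown, lives on circles, and may
pass from one of these regimes to another. The use of Legendre transforms for
general weights is familiar from \cite{LY90}. Building an approximate interpolant
from localized pieces is also a standard method in this subject.

\section{Comparing moments with radii}\label{sec:2}

Inner products are linear in the second variable. We write $X\asymp Y$ if
$cY\leq X\leq CY$. Each section says what the positive constants $c,C$ may depend
on.

We start from \cite[Theorem 2.3]{Tia26a}; see also \cite{Yu25}.

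\begin{thm}\label{thm:diag}
Let $T$ be normal with $\|T\|=1$, and let $(x_n)$ be a frame. Then there is an
orthonormal basis $(e_j)_{j\geq1}$ with $Te_j=\lambda_je_j$, where the
$\lambda_j\in\DD$ are distinct and $|\lambda_j|\to1$. Every coordinate $g_j$ of
$g$ is nonzero.
\end{thm}

A zero eigenvalue plays no role. Let $T=0\oplus T'$ on $\mathbb C\oplus H'$, with
$T'$ invertible, and let $g=(g_0,g')$ with $g_0\neq0$. Denote the normalized orbit
of $g'$ by $(x_n')$. Then $x_0\notin H'$, and $x_n=x_n'$ for $n\geq1$. So $(x_n)$
is a frame if and only if $(x_n')_{n\geq1}$ is a frame for $H'$. Since
$x_{n+1}'=T'x_n'/\|T'x_n'\|$, this holds if and only if $(x_n')_{n\geq0}$ is one.
Conditions \eqref{eq:div} and \eqref{eq:L} also ignore the origin.

We may therefore write
\[
\lambda_j=r_je^{\ii\theta_j},\quad r_j=e^{s_j},\quad
s_1\leq s_2\leq\cdots<0,\quad s_j\to0,
\]
and take $g_j>0$, $\|g\|=1$. For real $t\geq0$ put
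\[
m_t=\sum_jg_j^2e^{2s_jt},\qquad\psi(t)=\tfrac12\log m_t,\qquad
p_j(t)=\frac{g_j^2e^{2s_jt}}{m_t}.
\]
Then $\sum_jp_j(t)=1$, and the matrix of the frame operator is
\begin{equation}\label{eq:S}
S_{ij}=\sum_{n\geq0}\sqrt{p_i(n)p_j(n)}\,e^{\ii n(\theta_i-\theta_j)},\qquad
q_j:=S_{jj}=\sum_{n\geq0}p_j(n).
\end{equation}

The function $\psi$ is strictly convex, $\psi(0)=0$ and $\psi(t)\to-\infty$. Its
derivative $\psi'=\sum_js_jp_j$ increases to $0$. For $s<0$ let
\[
\Phi(s)=\max_{t\geq0}\,(st-\psi(t)),\qquad
\Delta(s,t)=\Phi(s)+\psi(t)-st\geq0.
\]
The maximum is attained at the single point $t=\Phi'(s)$. Both $\Phi(s)$ and
$\Phi'(s)$ tend to infinity as $s\to0$. With $t_j=\Phi'(s_j)$ and
$h_j=p_j(t_j)\leq1$, we have
\[
p_j(t)=h_je^{-2\Delta(s_j,t)}.
\]
Thus $p_j$ is log-concave, has maximum $h_j$, and decays exponentially. In
particular $q_j<\infty$.

Expanding the definition gives
\begin{equation}\label{eq:four}
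\Delta(s,t')+\Delta(s',t)-\Delta(s,t)-\Delta(s',t')=(s'-s)(t'-t).
\end{equation}
For an interval $J$ with endpoints $\alpha<\beta<0$, let
$d_J(s)=\dist(s,\mathbb R\setminus J)$. If $\Delta(\alpha,t)$ and
$\Delta(\beta,t)$ are at most $K$, then \eqref{eq:four} with $s'=\alpha$ or
$s'=\beta$ gives
\begin{equation}\label{eq:cone}
\Delta(s,t')\geq d_J(s)|t'-t|-K,\quad s\in J,\ t'\geq0.
\end{equation}

The next estimate resembles Jensen's formula.

\begin{lem}\label{lem:jensen}
For every $s<0$,
\[
\Phi(s)\leq\sum_jq_j(s-s_j)_+\leq\Phi(s)+\tfrac12+|s_1|.
\]
\end{lem}

\begin{proof}
Let $t_*=\Phi'(s)$ and
\[
u(t)=\sum_j(s-s_j)_+p_j(t),\qquad v(t)=\sum_j(s_j-s)_+p_j(t).
\]
Since $u-v=s-\psi'$ and $\psi(0)=0$,
\[
\int_0^\infty u=\Phi(s)+\int_0^{t_*}v+\int_{t_*}^\infty u.
\]
For all $t\geq0$ we have $\psi(t)\geq\psi(t_*)+s(t-t_*)$, and hence
$p_j(t)\leq p_j(t_*)e^{2(s_j-s)(t-t_*)}$. So the last two integrals add up to at
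most $\frac12\sum_jp_j(t_*)=\frac12$.

Next, $p_j'=2(s_j-\psi')p_j$ and $\sum_jp_j'=0$, so
\[
u'=2\sum_j\big((s-s_j)_+-(s-\psi')_+\big)(s_j-\psi')p_j\leq0.
\]
Hence $\sum_nu(n)-\int_0^\infty u$ lies between $0$ and $u(0)\leq|s_1|$. Finally,
$\sum_nu(n)=\sum_jq_j(s-s_j)_+$.
\end{proof}

The \emph{gap} of a convex function $F$ on $[\alpha,\beta]$ is the largest
vertical distance between its graph and its chord. The difference between chord
and graph is concave, so the gap is at most
$F(\alpha)+F(\beta)-2F(\frac{\alpha+\beta}2)$. Checking each term separately, we
also have
\begin{equation}\label{eq:second}
F(\alpha)+F(\beta)-2F\big(\tfrac{\alpha+\beta}2\big)=\sum_jb_jd_J(s_j)
\quad\text{for }F(s)=\sum_jb_j(s-s_j)_+.
\end{equation}

\begin{lem}\label{lem:cut}
Let $F$ be continuous and convex on $[u_0,u_\infty)$, and let $\epsilon>0$.
Suppose that, for each $u$, the gap on $[u,u']$ tends to infinity as
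$u'\to u_\infty$. Then there are $u_0<u_1<\cdots\to u_\infty$ such that the gap on
each $[u_k,u_{k+1}]$ is $\epsilon$. If $L$ is affine and $F-L$ has minimum $0$,
attained in $[u_k,u_{k+1}]$, then
\[
F-L\geq\epsilon(|k-l|-1)\quad\text{on }[u_l,u_{l+1}].
\]
\end{lem}

\begin{proof}
The gap depends continuously on the right endpoint, so the $u_k$ can be chosen in
turn. By uniform continuity they cannot accumulate before $u_\infty$. On each
interval strictly between the $k$-th and the $l$-th, $F-L$ is monotone and has gap
$\epsilon$. It therefore changes there by at least $\epsilon$.
\end{proof}

\section{Separating the angles}\label{sec:3}

We now fix the radii and $g$, and look for angles that make the off-diagonal part
of $S$ bounded. Constants in this section are absolute unless stated otherwise.

Write $M^\circ$ for a matrix $M$ with its diagonal replaced by zero, and
$\theta_{ij}$ for the distance from $\theta_i-\theta_j$ to $2\pi\mathbb Z$. A
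finite family $(\theta_j,\delta_j)$ is \emph{spaced} if $0<\delta_j\leq1$ and
$\theta_{ij}\geq\delta_i+\delta_j$ for $i\neq j$. The arcs
$I_j=(\theta_j-\delta_j,\theta_j+\delta_j)$ are then disjoint.

We use Carleson's embedding theorem \cite[Chapter II]{Gar07}. If a measure $\nu$
on $\DD$ gives mass at most $K\tau$ to every disk of radius $\tau$ centered on
$\TT$, then $\int|f|^2d\nu\leq CK\|f\|_{H^2}^2$.

The first lemma is a version for the disk of the inequality in \cite{MV99}. We
give a short proof.

\begin{lem}\label{lem:hilbert}
Let $(\theta_j,\delta_j)$ be spaced, and let
$\zeta_j=|\zeta_j|e^{\ii\theta_j}$ with $|\zeta_j|\leq1$. The matrix with zero
diagonal and off-diagonal entries
$\sqrt{\delta_i\delta_j}/(1-\zeta_i\overline{\zeta_j})$ has norm at most $C$.
\end{lem}

\begin{proof}
Put $\zeta_j'=e^{-\delta_j}\zeta_j$. If $\zeta_j'$ lies in a disk of radius
$\tau$ centered on $\TT$, then $\delta_j\leq2\tau$ and $e^{\ii\theta_j}$ is within
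$2\tau$ of the center. Since the arcs are disjoint, the measure with masses
$\delta_j$ at $\zeta_j'$ satisfies Carleson's condition. So the Gram matrix
$\sqrt{\delta_i\delta_j}/(1-\zeta_i'\overline{\zeta_j'})$ has norm at most $C$,
and so does its diagonal. For $i\neq j$,
\[
\left|\frac1{1-\zeta_i\overline{\zeta_j}}
-\frac1{1-\zeta_i'\overline{\zeta_j'}}\right|
\leq C\,\frac{\delta_i+\delta_j}{\theta_{ij}^2}.
\]
By symmetry it remains to bound the matrix
$\sqrt{\delta_i\delta_j}\,\delta_i/\theta_{ij}^2$, $i\neq j$.

Let $a_j,b_j\geq0$ and $f=\sum_ja_j\delta_j^{-1/2}1_{I_j}$. Let $f^*$ be the
Hardy--Littlewood maximal function of $f$. Points of $I_j$ are within
$2\theta_{ij}$ of $\theta_i$, so
\[
\sum_{j\neq i}\frac{a_j\sqrt{\delta_j}\,\delta_i}{\theta_{ij}^2}
\leq C\int_{\TT\setminus I_i}\frac{\delta_if(\theta)}{\dist(\theta,\theta_i)^2}\,d\theta
\leq C\inf_{I_i}f^*.
\]
Multiply by $b_i\sqrt{\delta_i}$ and sum over $i$. The result is at most
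$C\|b\|\|f^*\|_2\leq C\|b\|\|a\|$.
\end{proof}

In \eqref{eq:S}, growing and decaying terms occur together. The next lemma allows
for this. Put $\|\phi\|_{BV}=\sup|\phi|+\operatorname{Var}\phi$.

\begin{lem}\label{lem:window}
Let $(\theta_j,\delta_j)$ be spaced, and let $W$ be a bounded interval. For real
$y_j$ set $v_j(t)=e^{y_jt}/\sup_{t'\in W}e^{y_jt'}$. If $\phi$ has bounded
variation on $W$, the matrix
\[
M_{ij}=\sqrt{\delta_i\delta_j}\sum_{n\in W\cap\mathbb Z}
\phi(n)v_i(n)v_j(n)e^{\ii n(\theta_i-\theta_j)}
\]
satisfies $\|M^\circ\|\leq C\|\phi\|_{BV}$.
\end{lem}

\begin{proof}
Let $W$ have left endpoint $u$ and length $2L$. Reflection exchanges the two
halves of $W$, so it is enough to treat the sum over the left half.

Suppose first that all $y_j\leq0$. Put $\zeta_j=e^{y_j+\ii\theta_j}$ and
$\mu_j(n)=e^{y_j(n-u)+\ii n\theta_j}$, so $|\mu_j(n)|\leq1$ for $n\geq u$. For
$i\neq j$,
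\[
\sum_{n=n_1}^{n_2-1}\mu_i(n)\overline{\mu_j(n)}
=\frac{\mu_i(n_1)\overline{\mu_j(n_1)}-\mu_i(n_2)\overline{\mu_j(n_2)}}
{1-\zeta_i\overline{\zeta_j}}.
\]
Thus Lemma~\ref{lem:hilbert} gives the estimate when $\phi$ is the indicator of
an interval. Summation by parts gives it for every $\phi$.

In general, let $\chi(t)=(t-u)/L$. On the left half, $\chi$ increases from $0$ to
$1$, and
\[
v_j(t)=e^{\min(y_j,0)(t-u)}\sum_{k\geq0}c_{jk}\chi(t)^k,\qquad
0\leq c_{jk}\leq2^{-k}.
\]
Indeed, for $y_j\leq0$ only $c_{j0}=1$ occurs, and for $y_j>0$ we have
$c_{jk}=e^{-2y_jL}(y_jL)^k/k!$. The sum over the left half is therefore
$\sum_{k,l}C_kM_{k+l}C_l$. Here $C_k=\operatorname{diag}(c_{jk})$, and $M_{k+l}$
is a matrix of the first kind with weight $\phi\chi^{k+l}$. Since
$\|\phi\chi^{k+l}\|_{BV}\leq2\|\phi\|_{BV}$, the estimates can be summed.
\end{proof}

\begin{prop}\label{prop:angles}
Let the radii and $g$ be as in Section~\ref{sec:2}, and let $E\subset\TT$ be
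closed with $|E|>0$. The angles can be chosen so that $\se(T)=E$ and
$\|S^\circ\|\leq C/|E|$.
\end{prop}

\begin{proof}
Since $\psi\to-\infty$ and $\psi'\to0$, Lemma~\ref{lem:cut} applies to $\psi$ with
$\epsilon=1$. Write $W_b=[u_b,u_{b+1})$, and let $L_b$ be the chord over $W_b$.
Define $k(j)$ by $t_j\in W_{k(j)}$, and let $\Lambda_k=\{j:k(j)=k\}$. These sets
are finite. On $W_b$,
\begin{equation}\label{eq:factor}
\sqrt{p_j(t)}=A_{jb}\,v_j(t)\,e^{L_b(t)-\psi(t)},\qquad
A_{jb}^2=\max\big(p_j(u_b),p_j(u_{b+1})\big),
\end{equation}
where $v_j$ is as in Lemma~\ref{lem:window} with $y_j=s_j-L_b'$. The last factor
is unimodal, with values in $[1,e]$. Lemma~\ref{lem:cut}, applied to
$\Delta(s_j,\cdot)$, gives
\begin{equation}\label{eq:A}
A_{jb}\leq\sqrt{h_j}\,e^{1-|k(j)-b|}.
\end{equation}
Taking $t=t_j$ in \eqref{eq:factor} and using $\sum_jp_j=1$, we also get
\begin{equation}\label{eq:mass}
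\sum_{j\in\Lambda_k}h_j\leq2e^2.
\end{equation}

Let $\kappa=|E|/40$. We claim that the angles can be chosen with $\se(T)=E$ and
\begin{equation}\label{eq:sep}
\theta_{ij}\geq\frac{\kappa(h_i+h_j)}{(1+|k(i)-k(j)|)^2},\quad i\neq j.
\end{equation}
Take distinct points $z_\nu\in\TT$ whose set of limit points is $E$. Assign
$z_\nu$ to an index $j_\nu$, choosing $k(j_\nu)$ to increase so fast that
\eqref{eq:sep} holds among these indices. All remaining $e^{\ii\theta_j}$ will be
placed in $E$. This ensures $\se(T)=E$.

The conditions \eqref{eq:sep} are closed and $E$ is compact. It is therefore
enough to place any finite set of the remaining indices. We do so in order of
decreasing $h_j$. When $j$ is reached, each previously placed $i$ from this finite
set excludes an arc of length at most $4\kappa h_i(1+|k(i)-k(j)|)^{-2}$. Each
$j_\nu$ excludes an arc of length at most $4\kappa(1+|k(j_\nu)-k(j)|)^{-2}$. By
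\eqref{eq:mass} and $\sum_{l\in\mathbb Z}(1+|l|)^{-2}<3$, the total excluded
length is at most
\[
12\kappa(2e^2+1)<2\pi|E|.
\]
So some point of $E$ is available, and the claim follows.

Now fix $k,l$, and put $\delta_j=\kappa h_j(1+|k-l|)^{-2}$ for
$j\in\Lambda_k\cup\Lambda_l$. This family is spaced by \eqref{eq:sep}. Apply
Lemma~\ref{lem:window} on $W_b$ with $\phi=e^{2(L_b-\psi)}$. By
\eqref{eq:factor} and \eqref{eq:A}, the times $n\in W_b$ contribute to the
$\Lambda_k\times\Lambda_l$ block of $S^\circ$ a matrix of norm at most
\[
C\kappa^{-1}(1+|k-l|)^2e^{-|k-b|-|l-b|}.
\]
Summing over $b$, the block has norm at most
$C\kappa^{-1}(1+|k-l|)^3e^{-|k-l|}$. This is summable in $k-l$, so
$\|S^\circ\|\leq C/\kappa$.
\end{proof}

We turn to the lower bound. The passage to a limiting measure at the end of the
proof follows \cite[Theorem 3.3]{Tia26a}, where it gives $B|\se(T)|\geq1$.

\begin{prop}\label{prop:lower}
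Suppose $j(1-r_j)\to0$. If $(x_n)$ is a frame with bounds $A,B$, then
$(B-A)|\se(T)|\geq1$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $T$ and $g$. We first show that
$\limsup m_{3n}/m_n=1$. Otherwise $\psi(n)\leq C-c\log n$ for $n\geq1$, and taking
$n=\lceil1/|s|\rceil$ gives $\Phi(s)\geq c\log(1/|s|)-C$. But $q_j\leq B$ and
$j|s_j|\to0$, so Lemma~\ref{lem:jensen} gives
\[
\Phi(s)\leq B\sum_{j\leq C/|s|}|s_j|=o\big(\log(1/|s|)\big),\quad s\to0,
\]
a contradiction.

Let $n\to\infty$ along a sequence for which $m_{3n}/m_n\to1$ and the measures with
masses $p_j(n)$ at $\lambda_j$ converge weakly. Each $p_j(n)$ tends to zero, so
the limit $\sigma$ is a probability measure on $\se(T)$.

Fix $P(z)=\sum_{l=0}^db_lz^l$, and put
\[
y=P(T)x_n=\sum_{l=0}^db_l\sqrt{m_{n+l}/m_n}\;x_{n+l}.
\]
Then $\|y\|^2\to\int|P|^2d\sigma$. Since
$|\langle x_k,T^{*2n}y\rangle|\leq|\langle x_{k+2n},y\rangle|$, the frame
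inequalities give
\[
\sum_{k<2n}|\langle x_k,y\rangle|^2\leq B\|y\|^2-A\|T^{*2n}y\|^2.
\]
Moreover,
\[
\|y\|^2-\|T^{*2n}y\|^2=\sum_jp_j(n)|P(\lambda_j)|^2(1-r_j^{4n})
\leq\sup_\DD|P|^2\Big(1-\frac{m_{3n}}{m_n}\Big)\longrightarrow0.
\]
For $n>d$, the expansion of $y$ and Cauchy--Schwarz give
\[
\|y\|^4\leq\sum_l|b_l|^2\sum_{k<2n}|\langle x_k,y\rangle|^2.
\]
In the limit, $\int|P|^2d\sigma\leq(B-A)\sum_l|b_l|^2$. By the Fej\'er--Riesz
theorem, $\sigma$ is at most $B-A$ times normalized arc length. Evaluate this on
$\se(T)$.
\end{proof}

\begin{thm}\label{thm:bounds}
There is an absolute constant $C$ with the following property. Let
$0<r_1\leq r_2\leq\cdots<1$ tend to $1$ and satisfy \eqref{eq:div}. Let
$E\subset\TT$ be closed, with $|E|>0$.
\begin{enumerate}
\item For every positive integer $Q$, there are $\lambda_j$ with
$|\lambda_j|=r_j$ and a unit vector $g\in\ell^2$ such that the operator
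$Te_j=\lambda_je_j$ has $\se(T)=E$, and for all $y\in\ell^2$,
\[
\Big(Q-\frac C{|E|}\Big)\|y\|^2\leq\sum_{n\geq0}|\langle x_n,y\rangle|^2
\leq\Big(Q+\frac C{|E|}\Big)\|y\|^2.
\]
\item If $j(1-r_j)\to0$, then every normalized orbit frame of a diagonal operator
with these moduli and essential spectrum $E$ has $B-A\geq1/|E|$.
\end{enumerate}
In particular, for $0<\varepsilon<1$, frame bounds $Q(1\pm\varepsilon)$ are
attained for every integer $Q\geq C/(\varepsilon|E|)$. For
$1-r_j=1/((j+1)\log(j+2))$ they require $Q\geq1/(2\varepsilon|E|)$.
\end{thm}

\begin{proof}
By \cite[Proposition 3.1]{Tia26b}, for such radii and each positive integer $Q$
there is a unit vector $g$ with positive coordinates such that $q_j=Q$ for all
$j$. Proposition~\ref{prop:angles} then gives (1). Part (2) is
Proposition~\ref{prop:lower}.
\end{proof}

\begin{rem}
The value $\varepsilon=0$ is impossible for all radii. We have
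$S_{1j}=g_1g_jK(\lambda_1\overline{\lambda_j})$, where $K(z)=\sum_nz^n/m_n$ is
holomorphic in $\DD$ and $K(0)\neq0$. If the frame were tight, $K$ would have
infinitely many zeros in $|z|\leq r_1$.
\end{rem}

\section{Testing the eigenvalues}\label{sec:4}

From now on the angles are given. In this section we suppose that $(x_n)$ is a
frame with bounds $A,B$. Constants may depend on $A$, $B$ and $r_1$.

Testing on $e_j$ gives $A\leq q_j\leq B$. The level sets of $p_j$ are intervals,
and the number of integers in an interval differs from its length by at most one.
Hence $|q_j-\int_0^\infty p_j|\leq h_j$. Let $\ell_j$ be the length of
$\{t\geq0:p_j(t)\geq h_j/e\}$. By log-concavity,
\[
p_j(t)\leq h_je^{1-|t-t_j|/\ell_j},\qquad
h_j\ell_j/e\leq\int_0^\infty p_j\leq2e\,h_j\ell_j.
\]
Consequently,
\begin{equation}\label{eq:shape}
p_j(t)\leq e\,h_je^{-c_0h_j|t-t_j|}\ \text{ for all }j,\qquad
\ell_j\geq c/h_j\ \text{ if }h_j\leq A/2.
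\end{equation}
We will write $\lambda_i=\lambda_je^\zeta$ with $|\operatorname{Im}\zeta|\leq\pi$.
Then $|\zeta|\asymp|\lambda_i-\lambda_j|$.

\begin{lem}\label{lem:apart}
For $i\neq j$ we have $|\lambda_i-\lambda_j|\geq c\,h_j$.
\end{lem}

\begin{proof}
We may assume $|\zeta|\leq c_0h_j/4$. Apply the lower frame inequality to
$e_j-(g_j/g_i)e^{-t_j\overline\zeta}e_i$. By \eqref{eq:shape} and
$|1-e^z|\leq|z|e^{|z|}$,
\[
\begin{aligned}
A&\leq\sum_np_j(n)\big|1-e^{(n-t_j)\overline\zeta}\big|^2\\
&\leq Ch_j|\zeta|^2\sum_n|n-t_j|^2e^{-c_0h_j|n-t_j|/2}
\leq\frac{C|\zeta|^2}{h_j^2}.\qedhere
\end{aligned}
\]
\end{proof}

\begin{prop}\label{prop:nec}
The eigenvalues satisfy \eqref{eq:div} and \eqref{eq:L}.
\end{prop}

\begin{proof}
Condition \eqref{eq:div} is known from \cite{Tia26b}. It also follows from
Lemma~\ref{lem:jensen}, since $\Phi$ is unbounded near $0$ and $q_j\leq B$.

Let $\Omega=\{\varrho<|z|<\varrho'\}$ be light and contain an eigenvalue. Put
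$J=(\log\max(\varrho,r_1/2),\log\varrho')$, so that
$d_J(s_i)\asymp d_\Omega(\lambda_i)$ for all $i$. Then $\sum_iq_id_J(s_i)\leq C$.
By \eqref{eq:second} and Lemma~\ref{lem:jensen}, the gap of $\Phi$ on
$\overline J$ is at most a constant $K\geq1$.

Let $t_*$ be the slope of the chord of $\Phi$ over $J$. It equals $\Phi'(s_*)$ for
some $s_*\in J$. So $\Delta(\cdot,t_*)$ vanishes at $s_*$ and has equal values at
the endpoints of $J$. It follows that
\begin{equation}\label{eq:flat}
\Delta(s,t_*)\leq K,\quad s\in\overline J.
\end{equation}
For $\lambda_i\in\Omega$, \eqref{eq:cone} now gives
\[
A\leq q_i\leq e^{2K}h_i\sum_ne^{-2d_J(s_i)|n-t_*|}\leq\frac{Ch_i}{d_J(s_i)}.
\]
Thus
\begin{equation}\label{eq:dh}
d_\Omega(\lambda_i)\leq Ch_i.
\end{equation}

Fix $\lambda_j\in\Omega$ and $\tau>0$. Let $\Gamma$ be the set of $i$ with
$\lambda_i\in\Omega$ and $0<|\lambda_i-\lambda_j|\leq\tau$. Since $\Omega$ is
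light, \eqref{eq:L} needs proof only when $\tau$ is below a small constant. We may
also assume $\Gamma\neq\emptyset$. Then $h_j\leq C\tau\leq A/2$ by
Lemma~\ref{lem:apart}. By \eqref{eq:shape} and \eqref{eq:flat}, the interval
$\{t\geq0:\Delta(s_j,t)\leq K\}$ contains $t_*$ and has length at least $c/\tau$.

Write $\lambda_i=\lambda_je^{\zeta_i}$ as above. In that interval we can find a
set $X$ of at least $c/\tau$ integers, all so close to $t_*$ that
$|n-t_*||\zeta_i|\leq1/4$ for $n\in X$ and $i\in\Gamma$. Let
\[
f(z)=\sum_{n\in X}(z/\lambda_j)^n.
\]
The upper frame bound gives
\[
\sum_ig_i^2|f(\lambda_i)|^2=\|f(T)g\|^2\leq B\sum_{n\in X}m_nr_j^{-2n}
=B\sum_{n\in X}\frac{g_j^2}{p_j(n)}\leq C\,\#X\,\frac{g_j^2}{h_j}.
\]
For $i\in\Gamma$ we have $|f(\lambda_i)|\geq\frac12\#X\,|e^{t_*\zeta_i}|$. By
\eqref{eq:flat},
\[
g_i^2|e^{t_*\zeta_i}|^2=g_j^2\,\frac{p_i(t_*)}{p_j(t_*)}
\geq e^{-2K}g_j^2\,\frac{h_i}{h_j}.
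\]
Therefore $\sum_{i\in\Gamma}h_i\leq C/\#X\leq C\tau$. Together with
\eqref{eq:dh}, this is \eqref{eq:L}.
\end{proof}

\section{Building the vector}\label{sec:5}

We now assume \eqref{eq:div} and \eqref{eq:L}, and construct $g$. The
construction has a large parameter $Q$. Constants $c,C$ depend only on $C_0$ and
$r_1$, while $C_Q$ may also depend on $Q$.

We first solve an interpolation problem on one annulus. For a Laurent series
$f=\sum f_nz^n$ and an interval $J=(\alpha,\beta)$, put
\[
\|f\|_s^2=\sum_n|f_n|^2e^{2sn},\qquad\|f\|_J=\max(\|f\|_\alpha,\|f\|_\beta).
\]
By convexity, $\|f\|_s\leq\|f\|_J$ for $s\in J$.

We use the theorem of Shapiro and Shields \cite{SS61} in the following form. If
finitely many $z_j\in\DD$ satisfy
$\prod_{i\neq j}|z_j-z_i|/|1-\overline{z_i}z_j|\geq\delta$ for all $j$, then any
values $b_j$ are taken at $z_j$ by some $f\in H^2$ with
$\|f\|^2\leq C(\delta)\sum_j(1-|z_j|^2)|b_j|^2$.

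\begin{lem}\label{lem:annulus}
Let $J=(\alpha,\beta)$ with $s_1-1\leq\alpha<\beta<0$. Put $d_j=d_J(s_j)$, and
suppose $\sum_jd_j\leq1$.
\begin{enumerate}
\item If $\|f\|_J<\infty$, then
$\sum_{s_j\in J}d_j|f(\lambda_j)|^2\leq C\|f\|_J^2$.
\item Given values $b_j$ for $s_j\in J$, there is $G$ with $G(\lambda_j)=b_j$ and
$\|G\|_J^2\leq C\sum_jd_j|b_j|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega=\{e^\alpha<|z|<e^\beta\}$. Then
$cd_j\leq d_\Omega(\lambda_j)\leq d_j$, so $\Omega$ is light. Only the finitely
many eigenvalues in $\Omega$ are considered below. From \eqref{eq:L}, using a
dyadic decomposition for the second estimate,
\begin{equation}\label{eq:tail}
d_i\leq C|\lambda_i-\lambda_j|\ \ (i\neq j),\qquad
\sum_{i:\,|\lambda_i-\lambda_j|\geq\tau}\frac{d_i}{|\lambda_i-\lambda_j|^2}
\leq\frac C\tau.
\end{equation}

Consider a disk of radius $\tau$ centered on $\partial\Omega$. If it contains
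$\lambda_j$, then $d_j\leq C\tau$, and every other eigenvalue in the disk is
within $2\tau$ of $\lambda_j$. So by \eqref{eq:L}, the masses $d_j$ at $\lambda_j$
form a Carleson measure for $|z|<e^\beta$. After inversion, they also form one for
$|z|>e^\alpha$. Splitting $f$ into its nonnegative and negative powers gives (1).

For (2), let $\Gamma^+$ consist of the indices with $d_i=\beta-s_i$, and
$\Gamma^-$ of the others. Let $\varphi_i$, $i\in\Gamma^+$, be the Blaschke factor
of the disk $|z|<e^\beta$ with zero $\lambda_i$. For any $\lambda_j\in\Omega$
with $j\neq i$,
\[
|\varphi_i(\lambda_j)|^{-2}\leq1+C\,\frac{d_i(\beta-s_j)}{|\lambda_i-\lambda_j|^2},
\qquad\beta-s_j\leq d_i+|s_i-s_j|\leq C|\lambda_i-\lambda_j|.
\]
By \eqref{eq:tail},
$\prod_{i\in\Gamma^+\setminus\{j\}}|\varphi_i(\lambda_j)|\geq c$. Thus the
Shapiro--Shields theorem applies to $\Gamma^+$ in this disk, and
$B^+=\prod_{i\in\Gamma^+}\varphi_i$ is bounded below on $\Gamma^-$. In the same
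way, the theorem applies to $\Gamma^-$ in $|z|>e^\alpha$, and the corresponding
Blaschke product $B^-$ is bounded below on $\Gamma^+$. Let $G^\pm$ interpolate
$b_j/B^\mp(\lambda_j)$ on $\Gamma^\pm$, and take $G=B^-G^++B^+G^-$.
\end{proof}

Lemma~\ref{lem:jensen} suggests that $\Phi$ should be a multiple of
\[
N(s)=2\sum_j(s-s_j)_+,\quad s<0.
\]
This convex function vanishes for $s\leq s_1$ and has slope at least $2$ after
$s_1$. By \eqref{eq:div}, it tends to infinity as $s\to0$. For $\xi\geq0$ put
\[
N^*(\xi)=\max_{s<0}\,(s\xi-N(s)),\qquad D(s,\xi)=N(s)+N^*(\xi)-s\xi\geq0.
\]
The function $D$ is convex in each variable, and each $D(\cdot,\xi)$ has a zero in
$[s_1,0)$. It satisfies \eqref{eq:four} and \eqref{eq:cone} in place of $\Delta$.
For $\xi\geq2$ define
\[
J(\xi)=\{s:D(s,\xi)<1\}=(\alpha,\beta),\qquad
J'(\xi)=\{s:D(s,\xi)\leq\tfrac12\}=[\alpha',\beta'].
\]
Since $D(s,\xi)\geq\xi(s_1-s)$ for $s\leq s_1$, we have $\alpha\geq s_1-\frac12$.
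By \eqref{eq:second}, $\sum_jd_{J(\xi)}(s_j)\leq1$. So Lemma~\ref{lem:annulus}
applies to $J(\xi)$ and to its subintervals.

Let $1/\rho_j$ be the length of the interval $\{\eta\geq0:D(s_j,\eta)\leq1\}$.

\begin{lem}\label{lem:scale}
Let $\xi\geq2$. If $s_j\in J'(\xi)$ and $d=d_{J(\xi)}(s_j)$, then
$d/4\leq\rho_j\leq2d$. Moreover, $\sum_{s_j\in J'(\xi)}\rho_j\geq1/16$.
\end{lem}

\begin{proof}
By \eqref{eq:cone}, $D(s_j,\eta)\geq d|\eta-\xi|-1$. So $1/\rho_j\leq4/d$.

For the other bound, say $d=\beta-s_j$; the case $d=s_j-\alpha$ is symmetric. Let
$\eta_*\geq0$ be a subgradient of $N$ at $\beta$, so $D(\beta,\eta_*)=0$. The
function $D(\cdot,\xi)$ rises by at least $\frac12$ between $s_j$ and $\beta$.
Hence $\eta_*-\xi\geq1/(2d)$. For $\xi\leq\eta\leq\xi+1/(2d)$, convexity gives
$D(\beta,\eta)\leq1$, and \eqref{eq:four} gives
\[
D(s_j,\eta)=D(\beta,\eta)-1+D(s_j,\xi)+d(\eta-\xi)\leq1.
\]
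So $1/\rho_j\geq1/(2d)$.

Finally, $D(\cdot,\xi)$ is at most $\frac14$ at the midpoint of $J'(\xi)$, by
convexity. Thus \eqref{eq:second} gives $\sum_jd_{J'(\xi)}(s_j)\geq\frac14$, and
the last assertion follows from the first.
\end{proof}

Apply Lemma~\ref{lem:cut} to $N$ on $[s_1,0)$ with $\epsilon=1/100$. Call the
intervals $I_k=[\gamma_k,\gamma_{k+1}]$, and let $\xi_k\geq2$ be the slope of the
chord over $I_k$. Write
\[
\omega_k=D(\cdot,\xi_k),\quad J_k=J(\xi_k),\quad J_k'=J'(\xi_k),\quad
\Lambda_k=\{j:\gamma_k\leq s_j<\gamma_{k+1}\}.
\]
Then $\omega_k$ has a zero in $I_k$, and $\omega_k\leq1/100$ on $I_k$. In
particular, Lemma~\ref{lem:scale} shows that every $\rho_j$ is positive and
finite. If $D(\cdot,\xi)$ has a zero in $I_k$, then
\begin{equation}\label{eq:decay}
D(s,\xi)\geq\frac{|k-l|-1}{100},\quad s\in I_l.
\end{equation}
This also holds for $s<s_1$ with $l=0$, because $D(s,\xi)\geq D(s_1,\xi)$ there.

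For $q\geq0$ consider the monomials
\[
Z_{k,q}(z)=e^{-qN^*(\xi_k)}z^{\lceil q\xi_k\rceil}.
\]
They satisfy
\begin{equation}\label{eq:Z}
|Z_{k,q}(z)|\asymp e^{qN(s)-q\omega_k(s)},\quad|z|=e^s,\quad s_1-1\leq s<0.
\end{equation}
Let $f$ be a Laurent polynomial, and apply Lemma~\ref{lem:annulus}(1) on $J_l$ to
$f/Z_{l,q}$. Since $\omega_l\geq0$, and $\omega_l=1$ on $\partial J_l$, we obtain
with Lemma~\ref{lem:scale}
\begin{equation}\label{eq:embed}
\sum_{j\in\Lambda_l}\rho_je^{-2qN(s_j)}|f(\lambda_j)|^2
\leq Ce^{2q}\max_{s\in\partial J_l}e^{-2qN(s)}\|f\|_s^2.
\end{equation}

We can now define the vector. For $Q\geq1000$ set
\begin{equation}\label{eq:g}
g_j=\sqrt{\rho_j}\,e^{-QN(s_j)}.
\end{equation}
This vector is not normalized, and we continue to write
$m_n=\sum_jg_j^2r_j^{2n}$. For polynomials, let
\[
\|f\|_\HH^2=\sum_{n\geq0}|f_n|^2M_n,\qquad M_n=e^{2QN^*(n/Q)}.
\]
By the definition of $D$,
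\begin{equation}\label{eq:circle}
e^{-2QN(s)}\|f\|_s^2=\sum_n|f_n|^2M_ne^{-2QD(s,n/Q)}.
\end{equation}

\begin{lem}\label{lem:upper}
We have $g\in\ell^2$, and $\|f(T)g\|\leq C_Q\|f\|_\HH$ for every polynomial $f$.
The ratios $m_n/M_n$ are bounded above and bounded away from zero.
\end{lem}

\begin{proof}
By \eqref{eq:decay} with $\xi=\xi_l$, each endpoint of $J_l$ lies in some $I_b$
with $|b-l|\leq101$. Here points below $s_1$ are counted with $I_0$. A second use
of \eqref{eq:decay} shows that
\[
\sum_l\sum_{s\in\partial J_l}e^{-2QD(s,\xi)}\leq C,\quad\xi\geq0.
\]
Sum \eqref{eq:embed} over $l$ with $q=Q$, and use \eqref{eq:circle}. This gives
$\sum_jg_j^2|f(\lambda_j)|^2\leq C_Q\|f\|_\HH^2$. Taking $f=z^n$, we get
$g\in\ell^2$ and $m_n\leq C_QM_n$. For $n\geq2Q$, Lemma~\ref{lem:scale} gives
\[
\frac{m_n}{M_n}=\sum_j\rho_je^{-2QD(s_j,n/Q)}\geq\frac{e^{-Q}}{16}.
\]
The finitely many remaining ratios are positive.
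\end{proof}

For the lower frame bound, we interpolate on each $J_k$ and then truncate the
Laurent series. The truncation error is small well inside the annulus. Elsewhere
the factor $Z_{k,Q}$ makes the whole term small.

\begin{lem}\label{lem:approx}
If $Q$ is large enough, then for every finitely supported $a\in\ell^2$ there is a
polynomial $F$ with
\[
\|F\|_\HH\leq C_Q\|a\|,\qquad\|F(T)g-a\|\leq\tfrac12\|a\|.
\]
\end{lem}

\begin{proof}
Let $a^k$ be the restriction of $a$ to $\Lambda_k$, extended by zero, and put
$Z_k=Z_{k,Q}$. By \eqref{eq:Z},
\begin{equation}\label{eq:gZ}
g_j|Z_k(\lambda_j)|\asymp\sqrt{\rho_j}\,e^{-Q\omega_k(s_j)}.
\end{equation}
Lemmas \ref{lem:annulus}(2) and \ref{lem:scale} therefore give $G_k$ with
\begin{equation}\label{eq:G}
g_jZ_k(\lambda_j)G_k(\lambda_j)=a_j^k\ \ (s_j\in J_k),\qquad
\|G_k\|_{J_k}\leq Ce^{Q/100}\|a^k\|.
\end{equation}
Write $J_k=(\alpha,\beta)$ and $J_k'=[\alpha',\beta']$. Let $P_k$ consist of the
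terms of $G_k$ whose exponents satisfy
\[
-\frac Q{10(\alpha'-\alpha)}\leq n\leq\frac Q{10(\beta-\beta')}.
\]
The slope of $\omega_k$ is at least $-\xi_k$, so
$\frac12\leq\xi_k(\alpha'-\alpha)$. Hence $Z_kP_k$ is a polynomial. We take
$F=\sum_kZ_kP_k$, which is a finite sum.

By convexity, $(s-\beta)/(\beta-\beta')\leq2\omega_k(s)$ for $s\geq\beta$, and
$(\alpha-s)/(\alpha'-\alpha)\leq2\omega_k(s)$ for $s\leq\alpha$. Comparing
$\|P_k\|_s$ with $\|G_k\|_\beta$ or $\|G_k\|_\alpha$ term by term, we get
\begin{equation}\label{eq:growth}
\|P_k\|_s\leq e^{Q\omega_k(s)/5}\|G_k\|_{J_k},\quad s<0.
\end{equation}

We first estimate $\|F\|_\HH$. Each $D(\cdot,\xi)$ has a zero in some $I_l$, where
its gap is $1/100$. So it is at most $1/100$ at one endpoint of $I_l$. By
\eqref{eq:circle},
\[
\|F\|_\HH^2\leq C_Q\sum_le^{-2QN(\gamma_l)}\|F\|_{\gamma_l}^2.
\]
By \eqref{eq:Z}, \eqref{eq:growth} and \eqref{eq:decay},
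\[
e^{-QN(\gamma_l)}\|Z_kP_k\|_{\gamma_l}
\leq C_Qe^{-4Q\omega_k(\gamma_l)/5}\|a^k\|\leq C_Qe^{-|k-l|}\|a^k\|.
\]
Young's inequality gives $\|F\|_\HH\leq C_Q\|a\|$.

Next, write $F(T)g-a=\sum_kR^k$, where
$R_j^k=g_jZ_k(\lambda_j)P_k(\lambda_j)-a_j^k$. We claim that
\begin{equation}\label{eq:error}
\Big(\sum_{j\in\Lambda_l}|R_j^k|^2\Big)^{1/2}
\leq Ce^{-Q/25}e^{-|k-l|}\|a^k\|.
\end{equation}

Consider first the indices with $s_j\in J_k'$. Let $J''$ have endpoints
$\frac{\alpha+\alpha'}2$ and $\frac{\beta+\beta'}2$. The choice of exponents gives
\[
\|G_k-P_k\|_{J''}\leq Ce^{-Q/20}\|G_k\|_{J_k}.
\]
For these indices, $\rho_j\leq2d_{J_k}(s_j)\leq4d_{J''}(s_j)$. By \eqref{eq:gZ}
and \eqref{eq:G}, $|R_j^k|\leq C\sqrt{\rho_j}\,|(G_k-P_k)(\lambda_j)|$.
Lemma~\ref{lem:annulus}(1) on $J''$ now gives
\[
\Big(\sum_{s_j\in J_k'}|R_j^k|^2\Big)^{1/2}\leq Ce^{Q/100-Q/20}\|a^k\|
=Ce^{-Q/25}\|a^k\|.
\]
By \eqref{eq:decay}, such indices occur in $\Lambda_l$ only if $|k-l|\leq51$. So
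their contribution satisfies \eqref{eq:error}.

Now consider $j\in\Lambda_l$ with $s_j\notin J_k'$. Then $a_j^k=0$. Apply
\eqref{eq:embed} with $q=Q/5$ to $f=Z_{k,Q/5}P_k$. By \eqref{eq:Z} and
\eqref{eq:growth},
\[
\Big(\sum_{j\in\Lambda_l}\rho_je^{-2Q\omega_k(s_j)/5}|P_k(\lambda_j)|^2\Big)^{1/2}
\leq Ce^{Q/5}\|G_k\|_{J_k}.
\]
By \eqref{eq:gZ}, $R_j^k$ carries the further factor $e^{-4Q\omega_k(s_j)/5}$.
Since $\omega_k(s_j)>\frac12$ and $Q\geq1000$, \eqref{eq:decay} gives
\[
\tfrac45Q\omega_k(s_j)=\tfrac7{10}Q\omega_k(s_j)+\tfrac1{10}Q\omega_k(s_j)
\geq\tfrac7{20}Q+|k-l|-1.
\]
As $\frac1{100}+\frac15-\frac7{20}<-\frac1{25}$, this contribution also satisfies
\eqref{eq:error}.

Young's inequality and \eqref{eq:error} give
$\|F(T)g-a\|\leq Ce^{-Q/25}\|a\|$. Here $C$ does not depend on $Q$, so we may
choose $Q$ with $Ce^{-Q/25}\leq\frac12$.
\end{proof}

\begin{thm}\label{thm:class}
Let $T$ be a normal operator with $\|T\|=1$. Then $T$ has a normalized orbit frame
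if and only if all of the following hold.
\begin{enumerate}
\item There is an orthonormal basis $(e_j)_{j\geq1}$ with $Te_j=\lambda_je_j$,
where the $\lambda_j\in\DD$ are distinct and $|\lambda_j|\to1$.
\item $\sum_j(1-|\lambda_j|^2)=\infty$.
\item The eigenvalues satisfy \eqref{eq:L}.
\end{enumerate}
If these hold and $T$ is invertible, the vector \eqref{eq:g} generates such a
frame for every sufficiently large $Q$.
\end{thm}

\begin{proof}
As explained in Section~\ref{sec:2}, a zero eigenvalue may be discarded. Necessity
then follows from Theorem~\ref{thm:diag} and Proposition~\ref{prop:nec}.

Conversely, assume (1)--(3), and take $g$ from \eqref{eq:g} with $Q$ as in
Lemma~\ref{lem:approx}. For a polynomial $f$ we have
$f(T)g=\sum_nf_n\sqrt{m_n}\,x_n$. By Lemma~\ref{lem:upper}, $\|f\|_\HH^2$ is
comparable to $\sum_n|f_n|^2m_n$, and the synthesis operator of $(x_n)$ is
bounded. This is the upper frame inequality.

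Let $a$ be finitely supported, and let $F$ be given by Lemma~\ref{lem:approx}.
Then
\[
\begin{aligned}
\tfrac12\|a\|^2\leq|\langle F(T)g,a\rangle|
&\leq\Big(\sum_n|F_n|^2m_n\Big)^{1/2}\Big(\sum_n|\langle x_n,a\rangle|^2\Big)^{1/2}\\
&\leq C_Q\|a\|\Big(\sum_n|\langle x_n,a\rangle|^2\Big)^{1/2}.
\end{aligned}
\]
This is the lower frame inequality on a dense subspace. By the upper inequality,
it extends to all of $\ell^2$.
\end{proof}

\begin{rem}
For regular radii, \eqref{eq:L} reduces to separation. Let $1-r_j=(j+1)^{-p}$
with $0<p\leq1$, and put $\delta_j=j^{-(1+p)/2}$. Near $r_j$ the radii are about
$\delta_j^2$ apart. So the annulus of width $c\delta_j$ centered on $|z|=r_j$ is
light, and every light annulus containing $\lambda_j$ has width $O(\delta_j)$.
Hence $T$ has a normalized orbit frame if and only if
\[
\inf_{i\neq j}\,j^{(1+p)/2}|\lambda_i-\lambda_j|>0.
\]
\end{rem}

\begin{rem}
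Two questions remain. We have not determined the best absolute constant in
Theorem~\ref{thm:bounds}. Also, Theorem~\ref{thm:class} describes the operators
and supplies generating vectors, but it does not describe all generating vectors
of a given operator.
\end{rem}

\end{document}
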